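# Time-Periodic Shocks for 1-D Euler Flows in a Closed Tube under Resonant Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a barotropic gas in a closed tube, driven by a piston or by an oscillating gravity at a frequency close to the fundamental acoustic frequency. Chester's formal theory of 1964 predicts that a forcing of size $\delta^2$ sustains a shock of size $\delta$, bouncing between the two ends, when the frequency lies in an explicit band. We prove this for the Euler equations. Inside the band there is a time-periodic solution with exactly one shock, and it agrees with Chester's profile up to $O(\delta^2)$. Nearby data generate global solutions that converge to it exponentially. So does every small global solution with at most one shock. Outside the closed band there is no small periodic solution with one shock. The proof starts from special profiles whose shock position is arbitrary, and recovers the position from a solvability condition obtained by integrating the mass equation.

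## 1. Introduction

This paper deals with periodic shock waves in a resonantly driven column of gas. In the Lagrangian mass coordinate the flow is governed by
$$
\tau_t-u_x=0,\qquad u_t+p(\tau)_x=0,\qquad 0<x<1, \tag{1.1}
$$
where $\tau$ is the specific volume and $u$ the velocity. The pressure $p$ is smooth near $\tau=1$, with $p'(1)=-1$ and $p''(1)=2\kappa>0$. For $p=\tau^{-\gamma}/\gamma$, $\gamma\ge1$, one has $\kappa=(\gamma+1)/2$. The Lagrangian sound speed is $c=\sqrt{-p'}$, so the fundamental acoustic period is $2$.

The ends of the tube are located at
$$
X_j(t)=j+\frac{\delta^2}{\kappa\omega}H_j(\omega t),\qquad j=0,1,\qquad \omega=1+\lambda\delta .
$$
Here $H_0,H_1$ are smooth and $2$-periodic, $\delta>0$ is small, and $\lambda$ is a fixed detuning. The forcing period is $T=2/\omega$. The gas fills the tube:
$$
u(j,t)=X_j'(t),\qquad \int_0^1\tau(x,t)\,dx=X_1(t)-X_0(t). \tag{1.2}
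$$
The case $H_0=0$ is a tube driven by a piston. The case $H_0=H_1$ is equivalent to a fixed tube under the gravity $-X_0''(t)$.

Near resonance, experiments show a shock that travels back and forth with the period of the forcing [16]. Following Betchov [1], Chester [2] derived its profile, and the band of frequencies in which it occurs, by a formal second-order expansion. We ask whether the Euler equations really have such a solution, and whether it is the one the flow selects. To our knowledge this has remained open.

The problem is degenerate in several ways. At resonance, the linearization at the rest state has an infinite-dimensional kernel. The ends reflect all waves, so the only dissipation comes from the unknown shock. This dissipation acts at a rate of order $\delta$, the same order as the interaction between waves running in opposite directions. Finally, the leading-order profile equation is satisfied for every position of the shock.

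The last difficulty also occurs for steady transonic shocks in flat nozzles, where it has a similar remedy. Fang, Gao, Xiang and Zhao [6], building on Fang and Xin [7], construct special shock solutions from an ordinary differential equation driven by gravity. The shock position of these solutions is arbitrary. They then fix it by a solvability condition, which is the mass equation integrated in Lagrangian coordinates. We use an analogous integral in two ways. Along a characteristic, it shows that the leading effect of the opposite wave cancels. Along the shock, it determines the shock position from the profile, so that no error accumulates in the neutral direction.

We recall some related work. Seymour and Mortell [17] described the periodic state by an approximate planar map, and Cox and Mortell [3] derived a forced Burgers equation for the transient. Both are formal reductions, and both appear below as leading-order terms. Periodic solutions of forced scalar laws are well understood [5, 9, 18], and weakly nonlinear optics for the Cauchy problem was justified in [4]. Matsumura and Nishida [13] constructed periodic solutions for a viscous gas.

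For the inviscid system, the closest result we know is due to Tsuge [20]. He obtained bounded periodic weak solutions in a bounded interval under a small periodic force, by a compactness method that does not describe their shocks or their stability. Smooth periodic solutions exist under dissipative boundary conditions [14], and for the unforced non-isentropic equations [19]. Periodic oscillations of a steady strong shock in a divergent nozzle are treated in [15].

The paper is arranged as follows. Section 2 formulates the problem, constructs the special profiles and states the main theorem. Section 3 rewrites the problem along reflected characteristics. Section 4 proves an a priori estimate and a contraction estimate. Section 5 completes the proof.

## 2. Free boundary problem and main theorem

### 2.1. One-shock solutions

Write $U=(\tau,u)$. The scaled Riemann invariants
$$
w_\pm=\frac{\kappa}{2\delta}\Big(\int_\tau^1c\,d\tau\pm u\Big)
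$$
are constant along $dx/dt=\pm c$ wherever $U$ is Lipschitz. The boundary conditions become
$$
w_+=w_-+\delta H_0'(\omega t)\ \text{ at }x=0,\qquad w_-=w_+-\delta H_1'(\omega t)\ \text{ at }x=1. \tag{2.1}
$$
A path bouncing between the ends is parametrized by the distance $\xi$ it has travelled, through $x(\xi)=\operatorname{dist}(\xi,2\mathbb Z)$.

**Definition 2.1 (One-shock solution).** A weak solution $U$ of (1.1)–(1.2) with values near $(1,0)$ is a *one-shock solution* if there is a continuous increasing function $S$, of class $C^1$ on each $[k,k+1]$, such that:

1. $U$ is Lipschitz on the closure of each region into which the curve $x=x(\xi)$, $t=S(\xi)$ divides the domain;
2. on each closed *leg* $k\le\xi\le k+1$, the Rankine–Hugoniot conditions and the Lax inequalities $c^a<1/S'<c^b$ hold.

The superscripts $a$ and $b$ denote the states ahead of and behind the shock.

We unfold such a solution onto the strip $\{S(\xi)\le t\le S(\xi+2)\}$. For $k<\xi<k+1$, let $w(\xi,t)$ be $w_+(x(\xi),t)$ if $k$ is even, and $w_-(x(\xi),t)$ if $k$ is odd. Let $w^*$ be the other invariant at the same physical point.

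The leg running in the opposite direction appears in the cell $k\le\xi\le k+1$ as the *diagonal* $t=S(2k+2-\xi)$. It cuts the cell into two triangles, on each of which $w$ is Lipschitz. We have $w^*(\xi,t)=w(2k-\xi,t)$ in the lower triangle and $w^*(\xi,t)=w(2k+2-\xi,t)$ in the upper one. Set
$$
z=\lambda-w,\qquad \theta=\omega t-\xi,\qquad \sigma(\xi)=\omega S(\xi)-\xi .
$$
We call $\theta$ the *phase*. The strip is $\sigma(\xi)\le\theta\le\sigma(\xi+2)+2$. The label $\xi$ is determined only up to an even integer.

### 2.2. Special shock profiles

Let
$$
V(\theta)=\tfrac12\big(H_1(\theta+1)-H_0(\theta)\big)+\text{const},\qquad \min V=0 .
$$
We make the following assumption, which holds for sinusoidal forcing with $V\not\equiv0$ and for generic forcing.

**(V)** $V$ has exactly one zero in each period, and $V''>0$ there.

After a translation of time the zeros are the even integers. Then
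$$
Z(\theta)=\operatorname{sgn}(\theta)\sqrt{2V(\theta)},\qquad -2<\theta<2,
$$
is smooth, with $ZZ'=V'$, $Z'(0)>0$, and $Z(\sigma+2)=-Z(\sigma)>0$ for $-2<\sigma<0$. Define
$$
J(\sigma)=\frac12\int_\sigma^{\sigma+2}Z\,d\theta,\qquad \lambda_*=\frac12\int_0^2\sqrt{2V}\,d\theta .
$$

Formally $z\approx f(s,\theta)$ with $s=\delta\xi$, where $f$ is $2$-periodic in $\theta$ and
$$
f_s+(f^2/2)_\theta=V'(\theta). \tag{2.2}
$$
By a *stationary profile* we mean a bounded $2$-periodic weak solution $f(\theta)$ of (2.2) whose distributional derivative is bounded above. The following classification is essentially Chester's.

**Theorem 2.1.** *Assume (V). For each $\sigma\in(-2,0)$, the periodic function $Z_\sigma$ that equals $Z$ on $(\sigma,\sigma+2)$ is a stationary profile. For each $\lambda$ there is exactly one stationary profile with mean $\lambda$.*

- *If $|\lambda|<\lambda_*$, it is $Z_{\sigma_*}$, where $\sigma_*$ is the unique root of*
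$$
J(\sigma_*)=\lambda. \tag{2.3}
$$
- *If $|\lambda|\ge\lambda_*$, it is $\operatorname{sgn}(\lambda)\sqrt{2(V+E)}$ with $E\ge0$, and $E>0$ when $|\lambda|>\lambda_*$.*

*Proof.* The equation says that $f^2=2(V+E)$ for a constant $E\ge0$. Since upward jumps are excluded, $f$ can pass from negative to positive values only at a zero of $V+E$. Hence either $f$ has one sign, or $E=0$ and $f=Z_\sigma$ for some $\sigma$. All these functions are stationary profiles.

In the first case the modulus of the mean increases from $\lambda_*$ to $\infty$ with $E$. In the second case the mean is $J(\sigma)$. Since $J'(\sigma)=Z(\sigma+2)>0$, the function $J$ maps $(-2,0)$ bijectively onto $(-\lambda_*,\lambda_*)$. ∎

### 2.3. Main theorem

For $|\lambda|<\lambda_*$ we measure the distance of a one-shock solution from the special profile by
$$
\mathcal E_0=\sup|\sigma-\sigma_*|+\sup|z-Z(\theta)|,\qquad
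\mathcal E_1=\mathcal E_0+\operatorname*{ess\,sup}|\partial_\theta z-Z'(\theta)| .
$$
Here $\partial_\theta=\omega^{-1}\partial_t$ is taken inside the triangles.

Initial data at a time $t_{\rm in}$ are *admissible* if they are piecewise $C^1$ with one interior Lax shock, satisfy (1.2), and are compatible to first order with the boundary and Rankine–Hugoniot conditions. We write $\mathcal E_1^{\rm in}$ for $\mathcal E_1$ evaluated on $t=t_{\rm in}$, with time derivatives computed from (1.1).

**Theorem 2.2.** *Assume (V) and $|\lambda|<\lambda_*$. There are positive constants $\delta_0,\epsilon_0,b,C$, depending only on $p,H_0,H_1,\lambda$, such that the following hold for $0<\delta\le\delta_0$.*

**(i) Existence.** *There is a $T$-periodic one-shock solution $U_{\rm per}$ with $\mathcal E_1\le C\delta$.*

**(ii) Stability.** *Admissible data with $\mathcal E_1^{\rm in}\le\epsilon_0$ generate a one-shock solution $U$ for all $t\ge t_{\rm in}$. It satisfies $\mathcal E_1\le C(\mathcal E_1^{\rm in}+\delta)$ and*
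$$
\|U(t)-U_{\rm per}(t)\|_{L^1(0,1)}\le C\delta\,(\mathcal E_1^{\rm in}+\delta)\,e^{-b\delta(t-t_{\rm in})}.
$$

**(iii) Global attraction and uniqueness.** *Let $U$ be any solution on a half-line of time, with $|\tau-1|+|u|\le\epsilon_0$, that is either locally Lipschitz or a one-shock solution. Then $U$ has a shock, and $\|U(t)-U_{\rm per}(t)\|_{L^1}=O(e^{-b\delta t})$. In particular, $U_{\rm per}$ is the only $T$-periodic solution in this class.*

*If instead $|\lambda|>\lambda_*$, then for small $\epsilon_0$ and $\delta$ there is no $T$-periodic one-shock solution with $|\tau-1|+|u|\le\epsilon_0$.*

**Remark 2.1.** For the sinusoidal piston, $H_0=0$ and $H_1=\cos\pi\theta$, we have
$$
Z=\sqrt2\sin\frac{\pi\theta}2,\qquad \lambda_*=\frac{2\sqrt2}{\pi},\qquad \cos\frac{\pi\sigma_*}2=\frac{\lambda}{\lambda_*}.
$$
The pressure jump is $2\sqrt2\,\kappa^{-1}\delta\sqrt{1-\lambda^2/\lambda_*^2}+O(\delta^2)$. For a polytropic gas and piston amplitude $l$, the band is $|\omega-1|<\frac2\pi\sqrt{(\gamma+1)l}$ to leading order. These are Chester's predictions.

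**Remark 2.2.** The barotropic model is the natural one here. For the adiabatic equations in a closed tube a shock increases the total entropy, so it cannot be periodic. The theorem makes no assertion about the edges $|\lambda|=\lambda_*$, higher resonances, or solutions with several shocks.

## 3. Reformulation of the problem along the rays

### 3.1. Local relations and the solvability condition

A *ray* is a curve $t=\gamma(\xi)$ in the strip with $\gamma'=1/c$, that is, a characteristic continued by reflection. Rays cross the diagonals transversally and do not cross one another. By the Lax inequalities they can leave the strip only in the forward direction. So every interior point has a backward ray that stays in the strip. Rays ending on the boundary of the strip are understood as limits.

Below, $P$ and $Q$ denote various smooth functions of $\delta$ and of the local values of $w_\pm$ (on both sides, at a shock). If these values are bounded by $a\ge1$ and $\delta a$ is small, then $|Q|\le Ca^2$ and $|P|\le Ca^3$. By Taylor's formula,
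$$
\tau\pm u=1-\frac{2\delta}{\kappa}w_\mp+\delta^2Q,\qquad \frac1c=1-\delta(w_++w_-)+\delta^2Q .
$$
Hence along a ray
$$
\frac{d\theta}{d\xi}=\delta(z-w^*)+\delta^2Q. \tag{3.1}
$$

Shock curves have second-order contact with rarefaction curves, and the shock speed is the mean of the characteristic speeds up to a quadratic error [10]. Thus on the shock $w^b>w^a$, and
$$
w^{*b}-w^{*a}=\delta^2P,\qquad \sigma'=\delta\big(\tfrac12(z^a+z^b)-w^{*a}\big)+\delta^2Q. \tag{3.2}
$$
Along a ray, $w$ is therefore piecewise constant. It jumps according to (2.1) at integer $\xi$, and by $\delta^2P$ on each diagonal.

The terms $\delta w^*$ in (3.1) and (3.2) are of leading order. The next identity controls them.

**Lemma 3.1 (Solvability condition).** *Along a ray, or along the shock with $w^*=w^{*a}$,*
$$
\int_k^{k+1}w^*\,d\xi=\delta\int_k^{k+1}Q\,d\xi+\frac{\delta}{2\omega}\big(H_0(\omega t^0)-H_1(\omega t^1)\big), \tag{3.3}
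$$
*where $t^j$ is the time at which this part of the curve touches $x=j$.*

*Proof.* By the mass equation there is a Lipschitz function $X$ with $dX=\tau\,dx+u\,dt$. By (1.2) we can take $X(j,t)=X_j(t)$ for both $j$. Integrating along the curve gives
$$
\int_k^{k+1}\Big(\tau\pm u\frac{dt}{d\xi}\Big)d\xi=X_1(t^1)-X_0(t^0),
$$
where the sign is the direction of travel. The integrand equals $1-2\delta w^*/\kappa+\delta^2Q$. ∎

### 3.2. The round-trip map

From here to the end of Section 5.1 we assume $|\lambda|<\lambda_*$. Fix a compact interval $I\subset(-2,2)$ containing $[\sigma_*,\sigma_*+2]$ in its interior. Since $Z'(0)>0$ and $\theta Z>0$ for $\theta\ne0$, there are $K,\beta>0$ with
$$
jZ'+2K\theta Z\ge2\beta\quad\text{on }I,\qquad j=1,2. \tag{3.4}
$$
Set $\Omega(\theta)=e^{-K\theta^2}$ and $L=1+\max_I|Z'|+\max_I\Omega^{-1}$. Let $0<\delta\le\eta$, with $\eta$ small. Constants $C$, and those in $O(\cdot)$, do not depend on $\delta$ or $\eta$.

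Let $U,\tilde U$ be one-shock solutions with
$$
\mathcal E_1(U)\le\eta,\qquad \mathcal E_0(\tilde U)\le\eta. \tag{3.5}
$$
No bound on the derivatives of $\tilde U$ is assumed. Let $d_n\ge0$ be the least number such that, for $2n\le\xi\le2n+2$,
$$
|S(\xi)-\tilde S(\xi)|\le d_n,\qquad |w(\xi,t)-\tilde w(\xi,\tilde t)|\le d_n+2L|t-\tilde t|
$$
whenever $(\xi,t)$ and $(\xi,\tilde t)$ lie in corresponding triangles of the two strips. Then $d_n\le C(\mathcal E_0(U)+\mathcal E_0(\tilde U))$, and $d_n=0$ if $\tilde U=U$.

Put $\bar d_n=\max(d_{n-1},d_n,d_{n+1})$. This number also controls $w^*$, the diagonals, and the states on both sides of the shock, for $2n\le\xi\le2n+2$. In particular, (3.2) gives
$$
|\sigma'|\le C\delta,\qquad |\sigma'-\tilde\sigma'|\le C\delta\bar d_n\quad\text{on }[2n,2n+2]. \tag{3.6}
$$
Since $Z(\sigma)+Z(\sigma+2)=0$, we have $|z^a+z^b|\le2\eta$. So (3.2) and (3.3) also give
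$$
|\sigma(k+1)-\sigma(k)|\le C\eta\delta. \tag{3.7}
$$

**Lemma 3.2.** *Let $\gamma,\tilde\gamma$ be rays of $U,\tilde U$ over the same subinterval of $[2n,2n+2]$. Let $\rho=\bar d_n+|\gamma-\tilde\gamma|(\xi_0)$, where $\xi_0$ is any point of this subinterval. Then:*

*(a) the oscillation of $\gamma-\tilde\gamma$ is at most $C\delta\rho$;*

*(b) $\int(|w-\tilde w|+|w^*-\tilde w^*|)\,d\xi\le C\rho$, each function being evaluated on its own ray;*

*(c) corresponding jumps of $w$ and $\tilde w$ differ by at most $C\delta\rho$, and their locations by at most $C\rho$.*

*Proof.* Let $M=\max|\gamma-\tilde\gamma|$. The function $\gamma(\xi)-S(2k+2-\xi)$ has derivative at least $1$, and it differs from its counterpart for $\tilde U$ by at most $M+\bar d_n$. Hence the crossing points of a diagonal differ by at most $M+\bar d_n$. Moreover, the rays lie in corresponding triangles except for $\xi$ in a set of measure at most $C(M+\bar d_n)$.

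Off this set the integrand in (b) is at most $C(M+\bar d_n)$, and on it the integrand is bounded. So the integral is at most $C(M+\bar d_n)$. By (3.1), the oscillation of $\gamma-\tilde\gamma$ is at most $C\delta(M+\bar d_n)$. Thus $M\le C\rho$, which proves (a) and (b).

At integer $\xi$, (c) follows from (2.1). On a diagonal, first compare the states of $\tilde U$ at its crossing point with the states of $U$ on its own diagonal at the same $\xi$. They differ by at most $C\bar d_n$. Then move along the diagonal of $U$ to its crossing point, using the Lipschitz bound on $U$. The arguments of $P$ in (3.2) therefore differ by at most $C\rho$. ∎

When $\tilde U=U$, the proof uses $U$ only during the time spanned by the rays. Applying the lemma to neighbouring rays, we obtain:
$$
\theta,\ z\ \text{and}\ \partial_\theta z\ \text{change by }O(\delta)\text{ along a ray of bounded length.} \tag{3.8}
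$$

Let $f_n(\theta)$ be the value of $z$ at $\xi=2n+$, just after reflection at $x=0$. It is defined on the *window*
$$
I_n=[\sigma(2n),\ \sigma(2n+2)+2].
$$
Put $e_n=f_n-Z$.

**Lemma 3.3.** *If a ray has phases $\theta_0$ at $\xi=2n$ and $\theta_1$ at $\xi=2n+2$, then*
$$
\begin{aligned}
\theta_1&=\theta_0+2\delta\big(Z(\theta_0)+e_n(\theta_0)\big)+\delta^2A,\\
e_{n+1}(\theta_1)&=\big(1-2\delta Z'(\theta_0)\big)e_n(\theta_0)+\delta^2B,
\end{aligned} \tag{3.9}
$$
*with $|A|+|B|\le C$. For two rays as in Lemma 3.2, $|A-\tilde A|+|B-\tilde B|\le C\rho$.*

*Proof.* Call a quantity attached to a ray *controlled* if it is bounded by $C$ and its values on two rays differ by at most $C\rho$. By Lemma 3.2, the following are controlled: the phases at integer $\xi$, the value $f_n(\theta_0)$, the integrals of $Q$, the locations of the jumps of $w$, and these jumps divided by $\delta$.

Integrate (3.1) over $[2n,2n+2]$. By (3.3), $\delta^{-1}\int w^*$ is controlled. So is $\delta^{-1}(\int z-2f_n(\theta_0))$. This gives the first line of (3.9).

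Let $\theta_{1/2}$ be the phase at $\xi=2n+1$. Adding the jumps along the ray gives
$$
f_{n+1}(\theta_1)=f_n(\theta_0)+\delta H_1'(\theta_{1/2}+1)-\delta H_0'(\theta_1)+\delta^2B_1
=f_n(\theta_0)+2\delta V'(\theta_0)+\delta^2B_2 .
$$
Here $B_1$ is controlled by the last step in the proof of Lemma 3.2, and $B_2$ by Taylor's formula and (3.1). Now subtract the Taylor expansion of $Z(\theta_1)$ about $\theta_0$, and use $V'=ZZ'$. ∎

By (3.4) and the first line of (3.9), for small $\eta$ the rays of either solution satisfy
$$
\Omega(\theta_1)\big(1-2j\delta Z'(\theta_0)+O(\eta\delta)\big)\le(1-2\beta\delta)\,\Omega(\theta_0),\qquad j=1,2. \tag{3.10}
$$

### 3.3. The equation for the shock position

For $0<x<1$, follow the ray backward from the point of the diagonal above $\xi=2n+x$. Let $\phi_n(x)\in I_n$ be its phase at $\xi=2n$.

**Lemma 3.4.** *We have*
$$
\int_0^1f_n(\phi_n(x))\,dx=\lambda+\delta R_n,\qquad \phi_n(x)=\sigma(2n)+2-2x+\delta r_n(x), \tag{3.11}
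$$
*where $|R_n|+|r_n|\le C$ and $|R_n-\tilde R_n|+|r_n-\tilde r_n|\le C\bar d_n$.*

*Proof.* This diagonal is the leg $[2n+1,2n+2]$, and the state ahead of it is that of the lower triangle. There $w^{*a}=w_+=\lambda-f_n(\phi_n(x))$. So the first identity and its estimates follow from (3.3).

The phase on the diagonal is $\sigma(2n+2-x)+2-2x$. The second identity and its estimates follow from (3.1), (3.6) and Lemma 3.2(a). ∎

Since $J(\sigma)=\int_0^1Z(\sigma+2-2x)\,dx$, identity (3.11) is the exact nonlinear form of (2.3).

## 4. Estimates near the special profile

### 4.1. A priori estimate

Translating time by a multiple of $T$, and $\xi$ by the same multiple of $2$, leaves all phases unchanged. We may therefore assume that the initial label of the shock lies in $(-2,0)$.

**Proposition 4.1.** *Let $\eta$ be small. If a piecewise $C^1$ one-shock solution satisfies $\mathcal E_1\le\eta$ on $[t_{\rm in},t_1]$, then $\mathcal E_1\le C(\mathcal E_1^{\rm in}+\delta)$ there, with $C$ independent of $t_1$.*

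*Proof.* Let $\epsilon=\mathcal E_1^{\rm in}+\delta$. We consider each $e_n$ only on the part of its window with $t\le t_1$. By (3.8), $\|e_0\|_{C^1}\le C\epsilon$.

Every point of $I_{n+1}$ is reached by a ray from $I_n$. By (3.9) and (3.10),
$$
(\Omega|e_{n+1}|)(\theta_1)\le(1-2\beta\delta)(\Omega|e_n|)(\theta_0)+C\delta^2 .
$$
Hence $|e_n|\le C\epsilon$ for all $n$.

By Lemma 3.3 with $\tilde U=U$, the functions $A$ and $B$ are uniformly Lipschitz in $\theta_0$. Differentiating (3.9) gives
$$
\big(1+2\delta Z'+O(\eta\delta)\big)e_{n+1}'(\theta_1)=(1-2\delta Z')e_n'-2\delta Z''e_n+O(\delta^2),
$$
where the functions without an argument are evaluated at $\theta_0$. By (3.10) with $j=2$,
$$
(\Omega|e'_{n+1}|)(\theta_1)\le(1-2\beta\delta)(\Omega|e'_n|)(\theta_0)+C\delta\epsilon .
$$
Hence $|e_n'|\le C\epsilon$. By (3.8), both bounds extend to the whole strip.

If $S(2n+2)\le t_1$, then (3.11) gives $|J(\sigma(2n))-J(\sigma_*)|\le C\epsilon$. Since $J'>0$, it follows that $|\sigma(2n)-\sigma_*|\le C\epsilon$. Every other label is within distance $4$ of such a point $2n$ or of the initial label. The bound $|\sigma'|\le C\delta$ completes the proof. ∎

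### 4.2. Contraction

**Proposition 4.2.** *Let $\eta$ be small, and let $U,\tilde U$ satisfy (3.5) for all $\xi\ge0$. Then*
$$
d_n\le Ce^{-\beta\delta n}(d_0+d_1).
$$

*Proof.* Extend $e_n$ continuously by constants outside $I_n$, so that it remains $\eta$-Lipschitz. Define
$$
G_n=\sup_{\theta\in\tilde I_n}\Big\{\Omega(\theta)\,|\tilde e_n(\theta)-e_n(\theta)|-\operatorname{dist}(\theta,I_n)\Big\}.
$$
The windows overlap and their endpoints differ by at most $Cd_n$, so $0\le G_n\le Cd_n$. By the choice of $L$,
$$
|\tilde f_n(\tilde\theta)-f_n(\theta)|\le CG_n+L|\tilde\theta-\theta|\qquad\text{for }\theta\in I_n,\ \tilde\theta\in\tilde I_n. \tag{4.1}
$$
In Steps 1–3 we take $n\ge1$.

*Step 1: The shock position.* Let $\mu=\tilde\sigma(2n)-\sigma(2n)$. By Lemma 3.4, $\tilde\phi_n-\phi_n=\mu+O(\delta\bar d_n)$. Both functions equal $\sigma_*+2-2x+O(\eta)$. Therefore
$$
\int_0^1\big(Z(\tilde\phi_n)-Z(\phi_n)\big)dx=J'(\sigma_*)\mu+O(\eta\bar d_n).
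$$

Where $\tilde\phi_n\in I_n$, we have $|\tilde e_n(\tilde\phi_n)-e_n(\phi_n)|\le C(G_n+\eta\bar d_n)$. Elsewhere this difference is at most $C(G_n+\bar d_n)$, and that happens only for $x$ within $C\eta$ of $0$ or $1$. Subtracting the identities (3.11) for the two solutions gives $|\mu|\le C(G_n+\eta\bar d_n)$. By (3.6), the same bound holds for $|S-\tilde S|$ on $[2n,2n+2]$.

*Step 2: The interior values.* Take $(\xi,t)$ and $(\xi,\tilde t)$ in corresponding triangles, with $2n\le\xi\le2n+2$, and follow both rays back to $\xi=2n$. Lemma 3.2 and (4.1) give
$$
|w(\xi,t)-\tilde w(\xi,\tilde t)|\le CG_n+(L+C\delta)|t-\tilde t|+C\delta\bar d_n .
$$
Together with Step 1, this shows that
$$
d_n\le CG_n+C\eta\bar d_n. \tag{4.2}
$$

*Step 3: One round trip.* Take $\tilde\theta_1\in\tilde I_{n+1}$, and let $\theta_1$ be the nearest point of $I_{n+1}$. Let $\tilde\theta_0$ and $\theta_0$ be the phases at $\xi=2n$ of the rays of $\tilde U$ and $U$ that arrive at these points. Put
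$$
h_1=|\tilde\theta_1-\theta_1|\le C\bar d_n,\qquad h_0=\operatorname{dist}(\tilde\theta_0,I_n).
$$
Lemmas 3.2 and 3.3 apply with $\rho\le C\bar d_n$. They give $|\tilde\theta_0-\theta_0|\le h_1+C\delta\bar d_n$. Since $e_{n+1}(\tilde\theta_1)=e_{n+1}(\theta_1)$, they also give
$$
(\tilde e_{n+1}-e_{n+1})(\tilde\theta_1)=\big(1-2\delta Z'(\tilde\theta_0)\big)\big(\tilde e_n(\tilde\theta_0)-e_n(\theta_0)\big)+O(\eta\delta\bar d_n). \tag{4.3}
$$

Next,
$$
|e_n(\tilde\theta_0)-e_n(\theta_0)|\le C\eta\min(h_1,\delta)+C\eta\delta\bar d_n. \tag{4.4}
$$
For $h_1\le\delta$ this is the Lipschitz bound. For $h_1>\delta$, the point $\theta_1$ is an endpoint of $I_{n+1}$ and $\tilde\theta_1$ lies beyond it. The segment from $\theta_0$ to $\tilde\theta_0$ then meets $I_n$ in a set of length at most $C\delta$, and $e_n$ is constant on the rest of the segment.

If $h_0>0$, then $\tilde\theta_0$ is within $C\eta$ of $\sigma_*$ or of $\sigma_*+2$. We have $Z(\sigma_*)<0<Z(\sigma_*+2)$. So by (3.9) the ray moves outward by at least $2c_0\delta$, for a fixed $c_0\in(0,1)$. By (3.7) the endpoints of the window move by at most $C\eta\delta$. Thus $h_1\ge h_0+c_0\delta$. Including the case $h_0=0$, we always have
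$$
h_1-h_0\ge c_0\min(h_1,\delta). \tag{4.5}
$$

Combining (4.3), (4.4) and (3.10), we find
$$
(\Omega|\tilde e_{n+1}-e_{n+1}|)(\tilde\theta_1)-h_1\le(1-2\beta\delta)G_n+h_0-h_1+C\eta\min(h_1,\delta)+C\eta\delta\bar d_n .
$$
By (4.5), for small $\eta$,
$$
G_{n+1}\le(1-2\beta\delta)G_n+C\eta\delta\bar d_n. \tag{4.6}
$$

*Step 4: Summation.* Fix $N$, let $\nu_n=e^{\beta\delta\min(n,N)}$, and set
$$
\mathsf d=\sup_{n\ge0}\nu_nd_n,\qquad \mathsf G=\sup_{n\ge1}\nu_nG_n .
$$
Both are finite. By (4.6), $\nu_{n+1}G_{n+1}\le(1-\beta\delta)\nu_nG_n+C\eta\delta\mathsf d$. Hence $\mathsf G\le Cd_1+C\eta\mathsf d$.

By (4.2), $\mathsf d\le d_0+C\mathsf G+C\eta\mathsf d$. For small $\eta$ it follows that $\mathsf d\le C(d_0+d_1)$. Let $N\to\infty$. ∎

We now fix $\eta$ so that both propositions hold.

At a time $t\in[S(2n),S(2n+2)]$, the points $x$ that do not lie in corresponding regions of the two solutions form a set of measure at most $C\bar d_n$. Therefore
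$$
\|U(t)-\tilde U(t)\|_{L^1(0,1)}\le C\delta\bar d_n. \tag{4.7}
$$

## 5. Nonlinear free boundary problem

### 5.1. Existence and stability

We use the classical local theory of Li and Yu [12] in the following form. Consider data near $(1,0)$ of either of two kinds:

- admissible data;
- data that are $C^1$ on $[0,1]$ and compatible to first order at one end, while the boundary Riemann problem at the other end is solved by one weak shock.

In both cases a piecewise $C^1$ solution with a single shock exists for a short time.

*Proof of Theorem 2.2 (i) and (ii).*

*Step 1: Global existence.* Take admissible data with $\mathcal E_1^{\rm in}\le\epsilon_0$. Suppose that a piecewise $C^1$ solution with $\mathcal E_1\le\eta$ exists on $[t_{\rm in},t_1)$. If $\epsilon_0$ and $\delta_0$ are small, Proposition 4.1 gives $\mathcal E_1\le\eta/2$. In particular $w^b-w^a\ge Z(\sigma_*+2)$, so the shock does not degenerate.

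The bounded quantities $\sqrt c\,\partial_xw_\pm$ satisfy Riccati equations with continuous coefficients along the characteristics [11]. Their outgoing values at the ends and at the shock are continuous functions of the incoming ones. Hence the solution is piecewise $C^1$ up to $t_1$.

If the shock is interior at time $t_1$, the first case of the local theory continues the solution. If it has reached an end, then by (2.1) and (3.2) the reflected wave is a shock of the same scaled strength up to $O(\delta^2)$, and the second case applies. By (2.1), (3.2) and their first derivatives, the new values of $z$ and $\partial_\theta z$ at the corner differ by $O(\delta)$ from those just before the reflection at the same phase.

In both cases $\mathcal E_1\le\eta$ persists beyond $t_1$. So the solution is global, and $\mathcal E_1\le C(\mathcal E_1^{\rm in}+\delta)$.

*Step 2: The periodic solution.* At $t_{\rm in}=(\sigma_*-\frac12)/\omega$, put the shock at $\xi=-\frac12$ and take $z=Z(\theta)$. These data satisfy (2.1), the jump relation in (3.2), and their first derivatives, up to $O(\delta)$. By (2.3), $\int_0^1(w_++w_-)\,dx=0$, so the volume condition in (1.2) holds up to $O(\delta^2)$.

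Correct the outgoing invariants near the ends and near the shock, and add a bump elsewhere to adjust the volume. All corrections to $w_\pm$ are $O(\delta)$ in $C^1$. This gives admissible data with $\mathcal E_1^{\rm in}\le C\delta$, and hence a global solution $U$ with $\mathcal E_1\le C\delta$.

The translate $\tilde U(t)=U(t+T)$, with $\tilde S(\xi)=S(\xi+2)-T$, obeys the same bound. By Proposition 4.2 and (4.7), the differences between consecutive translates decay exponentially. Therefore $U(\cdot,t+kT)$ converges in $L^1$, and $S(\xi+2k)-kT$ converges locally uniformly, as $k\to\infty$.

The limit $U_{\rm per}$ is a $T$-periodic weak solution. By the Arzelà–Ascoli theorem, the Lipschitz bounds, the relations (3.2) and the lower bound on the shock strength pass to the limit. So $U_{\rm per}$ is a one-shock solution with $\mathcal E_1\le C\delta$. This proves (i).

*Step 3: Stability.* Apply Proposition 4.2 to $U_{\rm per}$ and the solution of Step 1. Here $d_0+d_1\le C(\mathcal E_1^{\rm in}+\delta)$. Then (4.7) gives (ii) with $b=\beta/3$. On the initial bounded time interval, the estimate follows directly from the bounds on $\mathcal E_0$. ∎

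### 5.2. Large-time behaviour of arbitrary small solutions

Now let $\lambda$ be arbitrary, and let $U$ be as in Theorem 2.2(iii). If $U$ is locally Lipschitz, choose any one of its rays as the curve $S$. The strip and the windows are then defined as before, and backward rays stay in the strip because rays do not cross. In either case the windows have length at most $3$.

Suppose that $|w_\pm|\le2a$, where $a\ge1$ and $\delta a$ is small. The computation in Lemma 3.3, which needs no derivative bounds for a single ray, gives
$$
\theta_1=\theta_0+2\delta z_0+O(\delta^2a^2),\qquad z_1=z_0+2\delta V'(\theta_0)+O(\delta^2a^3), \tag{5.1}
$$
where $z_0=f_n(\theta_0)$ and $z_1=f_{n+1}(\theta_1)$.

**Lemma 5.1.** *If $\epsilon_0$ and $\delta$ are small, then $\limsup_{t\to\infty}\|w_\pm(t)\|_{L^\infty}\le C$.*

*Proof.* Write the larger of the two upper limits as $3a/2$, and suppose that $a$ is large. We have $\delta a\le C\epsilon_0$. At all late times $|w_\pm|\le2a$, and at some arbitrarily late times the supremum exceeds $a$.

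By (1.2), $\int_0^1(w_++w_-)\,dx=O(\delta a^2)$. So at such a time two values of $w$ differ by at least $3a/4$. Follow their rays back to a common even $\xi$, where the values still differ by at least $a/2$. Then follow them back for $n=\lceil20/(\delta a)\rceil$ further round trips.

By (5.1), each value changes by at most
$$
Cn(\delta+\delta^2a^3)\le C(a^{-2}+\delta a)\,a\le a/8 .
$$
Hence the difference of the two phases changes by at least $n(\delta a/2-C\delta^2a^2)>6$. This is impossible in windows of length at most $3$. ∎

**Lemma 5.2.** *Let $\delta$ be small. If $|\lambda|<\lambda_*$, then, after a shift of $\xi$ by an even integer, $\mathcal E_0(U)\le\eta$ at all late times. If $|\lambda|>\lambda_*$, then $U$ is not a $T$-periodic one-shock solution.*

*Proof.* Take any sequence $\delta_j\to0$ with corresponding solutions $U_j$. Take any $n_j$ so large that the bound $|w|\le C+1$ from Lemma 5.1 holds for $s:=\delta_j(\xi-2n_j)\ge-j$. Subtract an even integer from the phase so that $\sigma_j(2n_j)\in[-2,0)$.

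*Step 1: Passage to the limit.* The functions $\sigma_j$ are uniformly Lipschitz in $s$. Along a subsequence they converge locally uniformly to a function $\sigma(s)$, $s\in\mathbb R$. Along a further subsequence the graphs $\{(s,\theta,z)\}$ converge, as closed sets, to a set $\Gamma$ that projects onto the band $\sigma(s)\le\theta\le\sigma(s)+2$.

By (5.1), rays converge to orbits of
$$
\dot\theta=z,\qquad \dot z=V'(\theta).
$$
The backward orbit of every point of $\Gamma$ stays in $\Gamma$. Over the interior of the band, so does the forward orbit, for a locally uniform positive time. These orbits do not cross in the $(s,\theta)$-plane.

The difference $y$ of the phases of two such orbits satisfies $\ddot y=q(s)y$ with $|q|\le\|V''\|_\infty$, and it does not change sign. As in Oleinik's estimate, following it backward for a fixed short time gives $\dot y\le Cy$ wherever $y>0$. Following it in both directions gives $|\dot y|\le C_{\rm loc}|y|$ over the interior.

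Thus over the interior of the band, $\Gamma$ is the graph of a locally Lipschitz solution $f$ of (2.2). Extend $f$ periodically in $\theta$. Backward orbits in different copies of the band do not cross either, so $f_\theta\le C$ in the sense of distributions on the whole plane.

*Step 2: Identification of the limit.* By (1.2), $\int_0^1(w_++w_-)\,dx=O(\delta_j)$. Hence $f(s,\cdot)$ has mean $\lambda$ for every $s$.

Since $f$ has one-sided traces in $\theta$, the distribution $f_s+(f^2/2)_\theta-V'$ on $\mathbb R\times(\mathbb R/2\mathbb Z)$ is a measure with bounded density on the single curve $\theta=\sigma(s)$. Testing with functions of $s$ alone shows that this density vanishes. So $f$ is an entropy solution of (2.2), defined for all $s\in\mathbb R$.

Fathi's theorem [8] states that, for an autonomous Tonelli Hamiltonian on a compact connected manifold, the Lax–Oleinik semigroup converges uniformly to a stationary solution once the linear growth in time is subtracted. Apply it to the Hamiltonian $\frac12(\lambda+\zeta)^2-V(\theta)$, where $\zeta$ is the momentum. Together with the one-sided Lipschitz bound, it shows that every bounded periodic entropy solution of (2.2) with mean $\lambda$ converges in $L^1$ to a stationary profile. By Theorem 2.1 this profile is unique; call it $\bar f$.

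The slices $f(s,\cdot)$ are bounded in $BV$, so $f(-s_k,\cdot)\to f_-$ in $L^1$ for some $s_k\to\infty$. Let $\mathcal T_s$ be the solution operator of (2.2), which is an $L^1$ contraction. For each $s$,
$$
\|f(s,\cdot)-\bar f\|_{L^1}\le\|f(-s_k,\cdot)-f_-\|_{L^1}+\|\mathcal T_{s+s_k}f_--\bar f\|_{L^1}\to0 .
$$
Hence $f\equiv\bar f$.

*Step 3: The case $|\lambda|<\lambda_*$.* Here $\bar f=Z_{\sigma_*}$. Since $f$ is continuous inside the band, $\sigma\equiv\sigma_*$.

Consider a point of $\Gamma$ over an endpoint of $[\sigma_*,\sigma_*+2]$. Either it is an equilibrium, with $z=0$, or its backward orbit contains interior points arbitrarily close to it. In the second case it lies on the graph of $Z$.

The graphs of the continuous wall functions $f_{n_j}$ of $U_j$ are connected, and so is any Hausdorff limit of them. Since $Z\ne0$ at the endpoints, an equilibrium there would be an isolated point of this limit, which is impossible. Therefore
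$$
\sup_{I_{n_j}}|f_{n_j}-Z|\to0,\qquad \sigma_j(2n_j)\to\sigma_* .
$$

The sequences were arbitrary. So for small $\delta$ these quantities are as small as we please for all large $n$, with phases read modulo $2$. Since $\sigma'=O(\delta)$, one shift of $\xi$ works for all large $n$. Finally, $\theta$ and $z$ change by $O(\delta)$ during one round trip. Hence $\mathcal E_0\le\eta$ at all late times.

*Step 4: The case $|\lambda|>\lambda_*$.* Suppose that the $U_j$ are $T$-periodic one-shock solutions. Both $T$ and the round-trip time of the shock are close to $2$, so $S_j(\xi+2)=S_j(\xi)+T$. Hence $\sigma$ is constant. By Theorem 2.1, $\bar f$ has one sign and is bounded away from zero. Every backward orbit therefore leaves the band, which contradicts Step 1. ∎

*End of the proof of Theorem 2.2.* The last assertion of the theorem is contained in Lemma 5.2.

Let $|\lambda|<\lambda_*$, and let $U$ be as in (iii). By Lemma 5.2, at late times the jump of $w$ across $S$ is at least $2Z(\sigma_*+2)-C\eta>0$. So $U$ is not locally Lipschitz, and it is a one-shock solution.

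After a translation of time by a multiple of $T$, the pair $(U_{\rm per},U)$ satisfies (3.5). Proposition 4.2 and (4.7) give the exponential convergence. If $U$ is also $T$-periodic, then $\|U(t)-U_{\rm per}(t)\|_{L^1}$ is periodic and tends to zero, so $U=U_{\rm per}$. ∎
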